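\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ba}{{\bar\alpha}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
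\newcommand{\cP}{\mathcal{P}}

\title{Rough nonlocal diffusions as products of independent random maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Coghi and Nilssen that the Fokker--Planck
equation of a McKean--Vlasov diffusion with rough common noise is well posed. The
steps of the natural discrete scheme are independent random maps. For this reason
Davie's induction can be run in $L^q(\Omega)$, for the scheme and for its spatial
derivatives. The resulting estimate gives existence, uniqueness and the probabilistic
representation.

\bigskip
MSC Classification Numbers: 60L20, 60H10, 60H15, 35Q84.
\end{abstract}

\tableofcontents

\section{Introduction}

A large population of diffusing particles can be described by following one particle,
or by following the distribution of them all. Suppose that each particle has its own
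Brownian motion $W^i$ and that all of them feel a common signal $Z$,
\[
dx^i_t=\sigma(\mu^n_t,x^i_t)\,dW^i_t+\frac1n\sum_{j=1}^n\beta(x^j_t,x^i_t)\,dZ_t,
\qquad \mu^n_t=\frac1n\sum_{j=1}^n\delta_{x^j_t}.
\]
The signal does not average out as $n\to\infty$. We fix one realization of it, given as
a rough path $\bZ=(Z,\ZZ)$, and write $\beta(\mu,x)=\int\beta(y,x)\,\mu(dy)$. The first
description then leads to the McKean--Vlasov equation
\begin{equation}\label{MV}
dx_t=\sigma(\cL(x_t),x_t)\,dW_t+\beta(\cL(x_t),x_t)\,d\bZ_t ,
\end{equation}
where $\cL(x_t)$ is the law of $x_t$. The second leads to the nonlocal Fokker--Planck
equation
\begin{equation}\label{FP}
\partial_t\mu=\tfrac12\Tr\nabla^2\big(\sigma(\mu)\sigma(\mu)^T\mu\big)
-\Div\big(\beta(\mu)\mu\big)\dot\bZ .
\end{equation}
A drift can be included, see Remark \ref{rem:drift}. Coghi and Nilssen \cite{CN} proved
that both equations are well posed when the coefficients lie in a Sobolev space $H^k$ of
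high enough order. We reprove their result, with their notions of solution.

\begin{theorem*}[see Theorems \ref{thm:MV}, \ref{thm:existence} and \ref{thm:uniqueness}]
Let $\rho\ge1$, let $\sigma,\beta$ satisfy Assumption \ref{asm} with $k>\frac d2+3$, and
let $\mu_0$ be a probability measure on $\R^d$ with finite $\rho$-th moment. Equation
\eqref{MV} has a unique solution for each initial condition with law $\mu_0$, and
$\mu_t=\cL(x_t)$ solves \eqref{FP}. If $k>\frac d2+5$, then \eqref{FP} has no other
solution starting from $\mu_0$.
\end{theorem*}

This contains Theorems 7.2 and 7.4 of \cite{CN}, which assume $\rho\ge2$ and, for
uniqueness, $k>d+9$.

Once the law in the coefficients is frozen, the difficulty is to bound moments of the
derivatives of the random flow $\Phi_{st}$. The usual pathwise bound is of order
$\exp(CK^{1/\alpha})$, where $K$ is the $\alpha$-H\"older rough path norm of the noise.
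This is not integrable, since $1/\alpha>2$. Taking moments earlier in the argument seems
to fail as well, because H\"older's inequality doubles the exponent at each composition.

However, $\Phi_{su}$ and $\Phi_{ut}$ are independent. For the norm
$\|G\|_q=\sup_x\|G(x)\|_{L^q(\Omega)}$, with the supremum outside the expectation, this
gives
\begin{equation}\label{idea}
\|D(\Phi_{ut}\circ\Phi_{su})\|_q\le\|D\Phi_{ut}\|_q\,\|D\Phi_{su}\|_q ,
\end{equation}
with the same $q$ on both sides. So the deterministic induction over the points of a
partition works in this norm. H\"older's inequality is needed only for derivatives of
lower order, whose moments are all known by then.

\subsubsection*{Existing literature}

For Brownian common noise, \eqref{FP} was treated by Kurtz and Xiong \cite{KX} and by
Coghi and Gess \cite{CG}. Mean-field equations driven by random rough paths were studied
in \cite{CL,BCD}. Diehl, Friz and Stannat \cite{DFS} solved the linear rough equation
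with autonomous coefficients, and obtained uniqueness by duality with a backward rough
PDE.

The proof in \cite{CN} overcomes the integrability problem with the greedy partitions and
Gaussian isoperimetry of \cite{CLL}, and finds a fixed point in a space of controlled
measures on path space. For uniqueness it solves a backward rough PDE by Sobolev
estimates for unbounded rough drivers, which requires smooth approximation of an
infinite-dimensional rough path.

A second route is due to Bugini, Friz and Stannat \cite{BFS2}. It builds on stochastic
sewing \cite{Le}, on the theory of rough SDEs and their McKean--Vlasov version by Friz,
Hocquet and L\^e \cite{FHL1,FHL2}, and on the differentiability of rough SDEs in a
parameter and the backward equation \cite{BFS1}. It allows $\beta$ to be nonlinear in the
measure, under regularity assumptions that do not depend on the dimension. We do not aim
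at that generality.

Several of our ingredients are borrowed. The discrete scheme and the induction over a
partition are Davie's \cite{Davie}. Their formulation for compositions of maps is due to
Bailleul \cite{Bailleul} and to Brault and Lejay \cite{BL2,BL3}, and the deterministic
case of Section \ref{sec:flows} belongs to that theory. Rough drivers come from
\cite{BR}. The driver of Section \ref{sec:driver}, and the plan of freezing the law as a
controlled coefficient, come from \cite{CN}. Conditioning on independent increments is
standard for stochastic flows \cite{Kunita}. The telescoping sum in Section
\ref{sec:linear} is the classical argument by consistency and stability \cite{LR,TT}; see
\cite{AB} for a related use with flows of measures.

\subsubsection*{Main contributions}

What we add is the combination of \eqref{idea} with Davie's induction, in Proposition
\ref{prop:main}, and the observation that this one estimate is enough. We use it three
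times.
\begin{itemize}
\item For a fixed sample, it solves the frozen equation pathwise.
\item With one derivative, taken in a parameter that joins two sets of coefficients, it
gives the contraction for \eqref{MV}.
\item With three derivatives, it bounds the transition operators of the scheme on
$C_b^3$, which gives uniqueness for \eqref{FP}.
\end{itemize}
Only finite compositions of explicit maps are differentiated. We need no exponential
moments, no stochastic sewing, no backward rough PDE and no calculus on spaces of
measures. The results we quote from rough and stochastic analysis are the three textbook
estimates of Section \ref{sec:tools}.

\subsubsection*{Structure of the paper}

Section \ref{sec:notation} fixes notation and Section \ref{sec:flows} proves the main
estimate. Sections \ref{sec:driver} and \ref{sec:linear} treat the diffusion and the
Fokker--Planck equation with frozen coefficients. Equation \eqref{MV} is solved in
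Section \ref{sec:MV}, and equation \eqref{FP} in Section \ref{sec:FP}.

\section{Notations and preliminary results}\label{sec:notation}

Fix $T>0$ and $\frac13<\alpha<\ba<\frac12$. Note that $\ba<2\alpha$ and
$2\ba<1<3\alpha<1+\ba$. Throughout, $0\le s\le t\le T$ and
\[
h:=t-s .
\]
For a path $Y$ we write $Y_{st}=Y_t-Y_s$. For paths and for two-parameter maps we put
$[Y]_\gamma=\sup_{s<t}|Y_{st}|/h^\gamma$. Constants $C$ may change from line to line.
They depend on the time interval only through an upper bound on its length.

We work on a complete filtered probability space with a $d$-dimensional
$(\cF_t)$-Wiener process $W$. The space $\cP_\rho(\R^d)$ of probability measures with
finite $\rho$-th moment carries the Wasserstein distance $W_\rho$.

\subsection{Rough paths}\label{sec:tools}

We fix a weakly geometric rough path $\bZ=(Z,\ZZ)$ in $\R^m$. That is,
$[Z]_\ba+[\ZZ]_{2\ba}<\infty$ and
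\[
\ZZ_{st}-\ZZ_{su}-\ZZ_{ut}=Z_{su}\otimes Z_{ut},\qquad
\ZZ^{ij}_{st}+\ZZ^{ji}_{st}=Z^i_{st}Z^j_{st}.
\]
The first identity is Chen's relation. A pair of paths $(Y,Y')$ is \emph{controlled},
written $(Y,Y')\in\mathscr D^{2\alpha}_Z$, if $[Y']_\alpha+[Y^\sharp]_{2\alpha}<\infty$,
where $Y^\sharp_{st}=Y_{st}-Y'_sZ_{st}$.

Let $H$ be a separable Hilbert space, and give $H\otimes H$ the Hilbert tensor norm. We
use the following facts.
\begin{enumerate}[label=(T\arabic*)]
\item\label{T1} \emph{Rough integration} (\cite{Gub}, \cite[Theorem 4.10]{FH}). A
controlled path with values in $\cL(\R^m;H)$ has an integral, which is linear in $(Y,Y')$
and additive in the interval, such that
\[
\Big|\int_s^tY_r\,d\bZ_r-Y_sZ_{st}-Y'_s\ZZ_{st}\Big|
\le C\big([Y']_\alpha+[Y^\sharp]_{2\alpha}\big)h^{3\alpha}.
\]
\item\label{T2} \emph{The Burkholder--Davis--Gundy inequality} (\cite[Chapter 4]{DZ}).
For a progressive process $Y$ in $\cL(\R^d;H)$ and $q\ge2$,
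\[
\Big\|\int_s^tY_r\,dW_r\Big\|_{L^q}\le C_q\,h^{1/2}\sup_{s\le r\le t}\|Y_r\|_{L^q}.
\]
\item\label{T3} \emph{Kolmogorov's criterion} (\cite[Theorem 3.1]{FH}). Let a random path
$F$ in $H$ and a random two-parameter map $\GG$ in $H\otimes H$ satisfy Chen's relation.
If $\|F_{st}\|_{L^q}\le C_qh^\ba$ and $\|\GG_{st}\|_{L^q}\le C_qh^{2\ba}$ for all
$q<\infty$, then a modification satisfies $[F]_\alpha+[\GG]_{2\alpha}<\infty$ almost
surely.
\end{enumerate}

\subsection{Spatial function spaces}

Let $H^k=W^{k,2}(\R^d;\R^d)$. We always assume $k>\frac d2+3$. Recall that $H^k$ embeds
into $C_b^l$ when $k>\frac d2+l$.

As in \cite{CN}, $C_b^3\otimes H^k$ consists of the continuous kernels
$\eta:\R^d\times\R^d\to\R^d$ which are $C_b^3$ in the first variable and satisfy
$\|\eta\|:=\max_{i\le3}\sup_y|\nabla_1^i\eta(y,\cdot)|_{H^k}<\infty$. Kernels reduce to
scalar functions by duality. For $v\in H^k$, the function
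$\eta_v(y)=\langle\eta(y,\cdot),v\rangle_{H^k}$ belongs to $C_b^3$, and
\begin{equation}\label{dual}
\nabla^i\eta_v(y)=\langle\nabla_1^i\eta(y,\cdot),v\rangle_{H^k}\quad(i\le3),\qquad
\|\eta_v\|_{C_b^3}\le C\|\eta\|\,|v|_{H^k}.
\end{equation}
Indeed, this is clear when $\langle\cdot,v\rangle_{H^k}$ is a finite linear combination
of point evaluations, and such $v$ are dense.

\subsection{Random fields}

For a random continuous map $G$ from $\R^d$ to a finite-dimensional space, put
\[
\|G\|_q:=\sup_x\|G(x)\|_{L^q(\Omega)} .
\]
Derivatives are measured in operator norm. Suppose $G$ depends on times in $[s,t]$ and
possibly on a partition. We write
\[
G=O_n(h^\gamma)
\]
if $G$ is almost surely $C^n$ and $\|D^jG\|_q\le C_qh^\gamma$ for all $0\le j\le n$ and
\emph{all} $1\le q<\infty$, with $C_q$ independent of the times and the partition.

\begin{lemma}\label{lem:rules}
\begin{enumerate}[label=(\roman*)]
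\item If $G$ is independent of the random vectors $(Y,\bar Y,V)$, then
\[
\big\||G(Y)|\,|V|\big\|_{L^q}\le\|G\|_q\|V\|_{L^q},
\]
and, if $G$ is $C^1$,
\[
\big\||G(Y)-G(\bar Y)|\,|V|\big\|_{L^q}\le\|DG\|_q\,\big\||Y-\bar Y|\,|V|\big\|_{L^q}.
\]
\item The product of an $O_n(h^\gamma)$ field and an $O_n(h^{\gamma'})$ field is
$O_n(h^{\gamma+\gamma'})$.
\item If $G=O_n(h^\gamma)$ is independent of $G'=O_n(1)$, then
$G\circ(\id+G')=O_n(h^\gamma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), condition on $(Y,\bar Y,V)$, and note that
$\|G(y)-G(\bar y)\|_{L^q}\le\|DG\|_q|y-\bar y|$ by Minkowski's inequality. Part (ii)
follows from the Leibniz rule and H\"older's inequality. For $j\ge1$ the chain rule reads
\begin{equation}\label{chain}
D^j(G\circ\Phi)=\sum D^lG(\Phi)\big(D^{i_1}\Phi,\dots,D^{i_l}\Phi\big),
\end{equation}
with one term for each partition of $\{1,\dots,j\}$, the blocks having sizes
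$i_1,\dots,i_l$. Applying (i) and H\"older's inequality to each term gives (iii).
\end{proof}

\section{Non linear integration by discrete flows}\label{sec:flows}

\begin{definition}\label{def:driver}
Let $\gamma\in(\frac13,\frac12)$ and $n\ge1$. A \emph{$\gamma$-driver of order $n$} is a
family $\bF=(F_{st},\FF_{st})$ of random vector fields on $\R^d$ such that:
\begin{enumerate}[label=(\alph*)]
\item $F_{st}=F_{su}+F_{ut}$ and $\FF_{st}=\FF_{su}+\FF_{ut}+DF_{ut}\,F_{su}$ for
$s\le u\le t$;
\item $F_{st}=O_{n+2}(h^\gamma)$ and $\FF_{st}=O_{n+1}(h^{2\gamma})$;
\item for each $u$, the family of fields indexed by subintervals of $[0,u]$ is
independent of the family indexed by subintervals of $[u,T]$.
\end{enumerate}
\end{definition}

Condition (c) holds automatically for deterministic fields. Put
\[
A_{st}=F_{st}+\FF_{st},\qquad\psi_{st}=\id+A_{st}.
\]
Let $\pi_N$ be the partition of $[0,T]$ into $2^N$ equal steps, and call the points of
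these partitions \emph{dyadic}. For consecutive points $s=t_0<\dots<t_l=t$ of $\pi_N$,
the discrete flow is
\[
\Phi^N_{st}=\psi_{t_{l-1}t_l}\circ\dots\circ\psi_{t_0t_1},\qquad\Phi^N_{tt}=\id .
\]

\subsection{A priori estimates}

\begin{proposition}\label{prop:main}
For a $\gamma$-driver of order $n$ and $s,t\in\pi_N$,
\[
\Phi^N_{st}-\psi_{st}=O_n(h^{3\gamma}),\qquad\text{and hence}\qquad
\Phi^N_{st}-\id=O_n(h^\gamma).
\]
The constants depend only on $\gamma,n,d,T$ and the constants in (b).
\end{proposition}

\begin{proof}
Drop the index $N$, put $R_{st}=\Phi_{st}-\psi_{st}$, and let $s<u<t$ be points of
$\pi_N$.

\textbf{Step 1: two steps against one.} By (a),
\begin{align*}
\psi_{ut}\circ\psi_{su}-\psi_{st}
={}&\big(F_{ut}\circ\psi_{su}-F_{ut}-DF_{ut}A_{su}\big)+DF_{ut}\FF_{su}
+\big(\FF_{ut}\circ\psi_{su}-\FF_{ut}\big)\\
={}&\int_0^1(1-\lambda)D^2F_{ut}(\id+\lambda A_{su})(A_{su},A_{su})\,d\lambda
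+DF_{ut}\FF_{su}\\
&+\int_0^1D\FF_{ut}(\id+\lambda A_{su})A_{su}\,d\lambda .
\end{align*}
Each term is $O_n(h^{3\gamma})$ by (b), (c) and Lemma \ref{lem:rules}. Since
$\Phi_{st}=(\psi_{ut}+R_{ut})\circ\Phi_{su}$, it follows that
\begin{equation}\label{recR}
R_{st}=R_{ut}\circ\Phi_{su}+R_{su}
+\big(A_{ut}\circ\Phi_{su}-A_{ut}\circ\psi_{su}\big)+O_n(h^{3\gamma}).
\end{equation}

\textbf{Step 2: a closed inequality.} We prove $R_{st}=O_j(h^{3\gamma})$ by induction on
$j=0,\dots,n$. Fix $j$ and $q$, assume the claim for the orders below $j$, and put
$e_{st}=\|D^jR_{st}\|_q$. We show that
\begin{equation}\label{rece}
e_{st}\le(1+Ch^\gamma)(e_{su}+e_{ut})+e_{su}e_{ut}+Ch^{3\gamma}.
\end{equation}
For $j=0$ this follows from \eqref{recR} and Lemma \ref{lem:rules}(i).

For $j\ge1$, differentiate \eqref{recR} using \eqref{chain}, and collect the terms that
contain $D^jR$:
\begin{equation}\label{recD}
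D^jR_{st}=D^jR_{ut}(\Phi_{su})\big(D\Phi_{su},\dots,D\Phi_{su}\big)
+J_{ut}(\Phi_{su})\,D^jR_{su}+O_0(h^{3\gamma}),
\end{equation}
where $J_{ut}=I+DA_{ut}+\mathbf 1_{j\ge2}\,DR_{ut}$. To justify the error term, note that
$D^i\Phi_{su}=O_0(1)$ for $1\le i<j$ by the induction hypothesis. The omitted terms are
of two kinds.
\begin{itemize}
\item Those from $R_{ut}\circ\Phi_{su}$ are products of $D^lR_{ut}(\Phi_{su})$, $l<j$,
with factors $D^i\Phi_{su}$, $i<j$, or $D^j\psi_{su}$.
\item In the bracket of \eqref{recR}, replace $\Phi_{su}$ by $\psi_{su}$ one occurrence at
a time, first in the differentiated factors and then in the argument of $D^lA_{ut}$.
Apart from $DA_{ut}(\Phi_{su})D^jR_{su}$, each resulting term contains either
$D^iR_{su}$ with $i<j$, or $D^lA_{ut}(\Phi_{su})-D^lA_{ut}(\psi_{su})$ with $l\le n$. Its
other factors are $O_0(1)$.
\end{itemize}
Both kinds are $O_0(h^{3\gamma})$, by Lemma \ref{lem:rules}, the induction hypothesis and
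$A_{ut}=O_{n+1}(1)$.

Now apply Lemma \ref{lem:rules}(i) to the two main terms of \eqref{recD}. The second has
norm at most $\|J_{ut}\|_q\,e_{su}\le(1+Ch^\gamma)e_{su}$. The first has norm at most
$e_{ut}\|D\Phi_{su}\|_{jq}^j$, where $D\Phi_{su}=I+DA_{su}+DR_{su}$. If $j=1$, then
$\|D\Phi_{su}\|_q\le1+Ch^\gamma+e_{su}$. If $j\ge2$, all moments of $DR_{su}$ are already
controlled, and $\|D\Phi_{su}\|_{jq}^j\le1+Ch^\gamma$. This proves \eqref{rece}.

\textbf{Step 3: Davie's induction.} If $[s,t]$ is a single step, then $e_{st}=0$.
Otherwise let $u$ be a point of $\pi_N$ nearest to the midpoint. Both pieces have length
at most $2h/3$, so
\[
(u-s)^{3\gamma}+(t-u)^{3\gamma}\le\kappa h^{3\gamma},\qquad\kappa:=(2/3)^{3\gamma-1}<1 .
\]
With $C$ as in \eqref{rece}, put $\Lambda=2C/(1-\kappa)$, and choose $h_0>0$ with
$C\Lambda h_0^\gamma+\Lambda^2h_0^{3\gamma}\le C$. Then $e_{st}\le\Lambda h^{3\gamma}$
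whenever $h\le h_0$, by induction on the number of steps. Indeed, if this bound holds on
both pieces, \eqref{rece} gives
\[
e_{st}\le\big(\kappa\Lambda+C\Lambda h^\gamma+\Lambda^2h^{3\gamma}+C\big)h^{3\gamma}
\le(\kappa\Lambda+2C)h^{3\gamma}=\Lambda h^{3\gamma}.
\]
Finally, \eqref{rece} turns a bound for $e$ on intervals of length at most $\ell$ into a
bound on intervals of length at most $3\ell/2$. A number of such applications depending
only on $T/h_0$ bounds $e_{st}$ by a constant. This is the required estimate for
$h\ge h_0$.
\end{proof}

\subsection{Well-posedness of nonlinear RDEs}

Let $\bF$ be a deterministic $\alpha$-driver of order $1$. Following \cite{Davie,CN}, a
continuous path $x$ \emph{solves} $dx_t=\bF_{dt}(x_t)$ if
\[
x^\natural_{st}:=x_t-\psi_{st}(x_s)
\]
has finite $\frac1{3\alpha}$-variation. This means that the sums
$\sum_{[u,v]\in\pi}|x^\natural_{uv}|^{1/(3\alpha)}$ are bounded over all partitions
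$\pi$.

\begin{corollary}\label{cor:RDE}
For each $\xi\in\R^d$ there is exactly one solution with $x_0=\xi$. At dyadic times,
$x_t=\lim_N\Phi^N_{0t}(\xi)$.
\end{corollary}

\begin{proof}
By (a) and (b), $\psi_{st}(y)$ is jointly continuous in $(s,t,y)$. By Proposition
\ref{prop:main}, the points $x^N_t=\Phi^N_{0t}(\xi)$ are bounded and satisfy
$|x^N_t-\psi_{st}(x^N_s)|\le Ch^{3\alpha}$. A subsequence converges at every dyadic time.
The limit satisfies the same inequality, so it is H\"older continuous and extends to a
solution on $[0,T]$.

Now let $x$ be any solution and $t\in\pi_N$. By Proposition \ref{prop:main} the maps
$\Phi^N_{vt}$ are uniformly Lipschitz. Summing over the steps $[u,v]\subset[0,t]$ of
$\pi_N$, we get
\[
|x_t-\Phi^N_{0t}(\xi)|
\le\sum\big|\Phi^N_{vt}(x_v)-\Phi^N_{vt}(\psi_{uv}(x_u))\big|
\le C\sum|x^\natural_{uv}|
\le C\max|x^\natural_{uv}|^{1-\frac1{3\alpha}} .
\]
The right-hand side tends to $0$ as $N\to\infty$.
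\end{proof}

\section{Rough non-linearities}\label{sec:driver}

We next solve the equation with frozen, deterministic coefficients,
\begin{equation}\label{frozen}
dx_t=g_t(x_t)\,dW_t+f_t(x_t)\,d\bZ_t .
\end{equation}
Let $\cC$ be the space of triples $c=(g,f,f')$, where $g:[0,T]\to\cL(\R^d;H^k)$ is
bounded and Borel, and $(f,f')$ is a controlled path with $f_t\in\cL(\R^m;H^k)$. It is a
Banach space with the norm
\[
\|c\|=\sup_t|g_t|+|f_0|+|f_0'|+[f']_\alpha+[f^\sharp]_{2\alpha}.
\]
We have $\sup_t(|f_t|+|f'_t|)+[f]_\ba\le C\|c\|$. The constants in this section are
uniform over bounded subsets of $\cC$.

\subsection{Construction of the rough driver}

Define $H^k$-valued paths
\[
M_t=\int_0^tg_r\,dW_r,\qquad X_t=\int_0^tf_r\,d\bZ_r,\qquad F_t=M_t+X_t,
\]
and elements of $H^k\otimes H^k$
\begin{equation}\label{lift}
\XX_{st}=\int_s^tX_{sr}\otimes f_r\,d\bZ_r,\qquad
\GG_{st}=\XX_{st}+\int_s^tF_{sr}\otimes dM_r+\int_s^tdM_r\otimes X_{rt}.
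\end{equation}
The last term is a Wiener integral. It is the meaning given to
$\int_s^tM_{sr}\otimes dX_r$ by integration by parts. The integrand of $\XX_{st}$ is
controlled, with derivative $f_r\otimes f_r+X_{sr}\otimes f'_r$. Thus \ref{T1} gives,
with summation over $i,j$,
\begin{equation}\label{Xexp}
|X_{st}-f_sZ_{st}|\le Ch^{2\ba},\qquad
|\XX_{st}-f^i_s\otimes f^j_s\,\ZZ^{ij}_{st}|\le Ch^{3\alpha}.
\end{equation}

Put $\cD(v\otimes w)(x,y)=Dw(y)\,v(x)$. If $k>\frac d2+n+2$, then $\cD$ extends to a
bounded linear map from $H^k\otimes H^k$ to $C_b^{n+1}(\R^d\times\R^d;\R^d)$. Indeed, a
derivative of order at most $n+1$ of a component, evaluated at $(x,y)$, is a sum of $d$
functionals $\ell_1\otimes\ell_2$. Each has norm $|\ell_1||\ell_2|$, which is bounded
uniformly in $(x,y)$ by the Sobolev embedding. We set
\[
\FF_{st}(x)=\cD\GG_{st}(x,x),\qquad\bF^c=(F,\FF).
\]
The pair $(F,\cD\GG)$ is the driver by which \cite{CN} defines \eqref{frozen}. Only its
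diagonal values enter the equation.

\begin{lemma}\label{lem:driver}
If $n\ge1$ and $k>\frac d2+n+2$, then $\bF^c$ is an $\ba$-driver of order $n$. Almost
surely, $F$ is $\alpha$-H\"older in $C_b^3$ and $\cD\GG$ is $2\alpha$-H\"older in
$C_b^2$. In particular, almost every sample of $\bF^c$ is a deterministic
$\alpha$-driver of order $1$.
\end{lemma}

\begin{proof}
Taking the three terms in \eqref{lift} in turn,
\[
\GG_{st}-\GG_{su}-\GG_{ut}
=X_{su}\otimes X_{ut}+F_{su}\otimes M_{ut}+M_{su}\otimes X_{ut}=F_{su}\otimes F_{ut}.
\]
Applying $\cD$ gives (a). By \eqref{Xexp} and \ref{T2}, we have
$\|F_{st}\|_{L^q}\le C_qh^\ba$ and $\|\GG_{st}\|_{L^q}\le C_qh^{2\ba}$ in the Hilbert
norms. This gives (b) and, by \ref{T3}, the pathwise regularity. Finally, $F_{st}$ and
$\GG_{st}$ are functions of the increments of $W$ in $[s,t]$, which gives (c).
\end{proof}

Let $\Xi$ be an $\cF_0$-measurable initial condition. We denote by $x^c$ the solution of
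$dx_t=\bF^c_{dt}(x_t)$, $x_0=\Xi$, given for almost every sample by Corollary
\ref{cor:RDE}.

\begin{lemma}\label{lem:frozen}
The process $x=x^c$ is adapted, and for all $q<\infty$,
\[
\|x_{st}\|_{L^q}\le C_qh^\ba,\qquad\|x_t-\psi_{st}(x_s)\|_{L^q}\le C_qh^{3\ba}.
\]
\end{lemma}

\begin{proof}
The variable $x^N_s=\Phi^N_{0s}(\Xi)$ is $\cF_s$-measurable, hence independent of
$(\Phi^N_{st},\psi_{st})$. So both bounds hold for $x^N$ on $\pi_N$, by Proposition
\ref{prop:main} and Lemma \ref{lem:rules}(i). At dyadic times $x^N_t\to x_t$ almost
surely. Fatou's lemma and the continuity of $x$ finish the proof.
\end{proof}

\subsection{The average Taylor formula}

For $\phi\in C_b^3(\R^d)$ define $L_r\phi=\frac12\Tr(g_rg_r^T\nabla^2\phi)$ and
\[
B_{st}\phi(x)=\big(X_{st}(x)+\cD\XX_{st}(x,x)\big)\cdot\nabla\phi(x)
+\Tr\big(\XX_{st}(x,x)\nabla^2\phi(x)\big).
\]
Equivalently,
$B_{st}\phi=X_{st}\cdot\nabla\phi+\int_s^tX_{sr}\cdot\nabla(f_r\cdot\nabla\phi)\,d\bZ_r$.
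This is the sum $B^1_{st}\phi+B^2_{st}\phi$ of the two levels of the unbounded rough
driver in \cite{CN}. Let $Q_{st}\phi(x)=E[\phi(\psi_{st}(x))]$ be the transition operator
of one step.

\begin{lemma}\label{lem:taylor}
For $\phi\in C_b^3$,
\[
\Big\|Q_{st}\phi-\phi-\int_s^tL_r\phi\,dr-B_{st}\phi\Big\|_\infty
\le Ch^{3\alpha}\|\phi\|_{C_b^3}.
\]
\end{lemma}

\begin{proof}
Expand $\phi(x+A_{st}(x))$ to second order. The remainder has expectation at most
$Ch^{3\ba}\|\phi\|_{C_b^3}$ in absolute value. The stochastic integrals are centred, so
\[
E[A_{st}(x)]=X_{st}(x)+\cD\XX_{st}(x,x).
\]
By (b) and the It\^o isometry, uniformly in $x$,
\[
E[A_{st}(x)^{\otimes2}]=\int_s^tg_r(x)g_r(x)^T\,dr+X_{st}(x)^{\otimes2}+O(h^{3\ba}).
\]
Since $\bZ$ is weakly geometric, \eqref{Xexp} shows that $\frac12X_{st}(x)^{\otimes2}$
differs from the symmetric part of $\XX_{st}(x,x)$ by $O(h^{3\alpha})$.
\end{proof}

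\section{Linear rough PDE}\label{sec:linear}

\begin{definition}\label{def:linear}
A weakly continuous path $\nu$ of probability measures \emph{solves the linear equation
with coefficients $c\in\cC$} if
\[
\nu^\natural_{st}(\phi):=\nu_{st}(\phi)-\int_s^t\nu_r(L_r\phi)\,dr-\nu_s(B_{st}\phi)
\]
satisfies $|\nu^\natural_{st}(\phi)|\le Ch^{3\alpha}\|\phi\|_{C_b^3}$ for all
$\phi\in C_b^3$.
\end{definition}

By Lemma \ref{lem:taylor}, every weakly continuous path of probability measures satisfies
\begin{equation}\label{compare}
\nu_t(\phi)-\nu_s(Q_{st}\phi)
=\nu^\natural_{st}(\phi)+\int_s^t\nu_{sr}(L_r\phi)\,dr
+O\big(h^{3\alpha}\|\phi\|_{C_b^3}\big).
\end{equation}
Note also that $\|L_r\phi\|_{C_b^1}\le C\|\phi\|_{C_b^3}$. Both existence and uniqueness
come from \eqref{compare}.

\begin{proposition}\label{prop:linear}
The path $\cL(x^c_t)$ solves the linear equation with coefficients $c$. If
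$k>\frac d2+5$, it is the only solution starting from $\cL(\Xi)$.
\end{proposition}

\begin{proof}
\textbf{Existence.} Let $x=x^c$, $\nu_t=\cL(x_t)$ and $\|\phi\|_{C_b^3}\le1$. By
independence, the left-hand side of \eqref{compare} equals
$E[\phi(x_t)-\phi(\psi_{st}(x_s))]$. By Lemma \ref{lem:frozen} this is $O(h^{3\ba})$, and
the integral in \eqref{compare} is $O(h^{1+\ba})$. Hence
$\nu^\natural_{st}(\phi)=O(h^{3\alpha})$.

\textbf{Uniqueness.} Let $\nu$ be a solution with $\nu_0=\cL(\Xi)$. The equation gives
$|\nu_{st}(\phi)|\le Ch^\alpha\|\phi\|_{C_b^3}$. For $\phi\in C_b^1$, mollifying at scale
$\delta=h^{\alpha/3}$ then gives
\[
|\nu_{st}(\phi)|\le C(\delta+h^\alpha\delta^{-2})\|\phi\|_{C_b^1}
\le Ch^{\alpha/3}\|\phi\|_{C_b^1}.
\]
Put $\zeta=\min(3\alpha,1+\alpha/3)>1$. By \eqref{compare},
\begin{equation}\label{consistent}
|\nu_t(\phi)-\nu_s(Q_{st}\phi)|\le Ch^\zeta\|\phi\|_{C_b^3},\qquad\phi\in C_b^3 .
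\end{equation}

Fix a dyadic time $t$ and $\phi\in C_b^3$. For large $N$ and $s\in\pi_N\cap[0,t]$, put
$w_s(x)=E[\phi(\Phi^N_{st}(x))]$. Then $w_t=\phi$, and by independence $w_u=Q_{uv}w_v$
for each step $[u,v]\subset[0,t]$ of $\pi_N$.

Since $k>\frac d2+5$, the driver has order $3$. Proposition \ref{prop:main} and Lemma
\ref{lem:rules}(iii) give $\phi\circ\Phi^N_{st}=O_3(1)$. Its derivatives are almost surely
continuous in $x$ and bounded in $L^2(\Omega)$, hence continuous in $L^1(\Omega)$. We may
therefore differentiate under the expectation, and $\|w_s\|_{C_b^3}\le C$ uniformly in $s$
and $N$. Summing \eqref{consistent} over the steps,
\[
|\nu_t(\phi)-\nu_0(w_0)|\le\sum\big|\nu_v(w_v)-\nu_u(Q_{uv}w_v)\big|
\le C\,2^{N(1-\zeta)}\longrightarrow0 .
\]
On the other hand, $\nu_0(w_0)=E[\phi(\Phi^N_{0t}(\Xi))]\to E[\phi(x^c_t)]$. So
$\nu_t=\cL(x^c_t)$ at dyadic times, and by continuity at all times.
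\end{proof}

\section{The McKean--Vlasov equation}\label{sec:MV}

From now on we work under the hypotheses of \cite{CN}.

\begin{assumption}\label{asm}
Let $\rho\ge1$ and $k>\frac d2+3$.
\begin{enumerate}[label=(\roman*)]
\item The kernel $\beta=(\beta^1,\dots,\beta^m)$ has components in $C_b^3\otimes H^k$.
\item The map $\sigma:\cP_\rho(\R^d)\to\cL(\R^d;H^k)$ satisfies $|\sigma(\mu)|\le C_\sigma$
and $|\sigma(\mu)-\sigma(\nu)|\le C_\sigma W_\rho(\mu,\nu)$.
\end{enumerate}
\end{assumption}

For a kernel $\eta$ and a vector field $f$, we use the $H^k$-valued integrals
\[
\mu(\eta)=\int\eta(y,\cdot)\,\mu(dy),\qquad
\mu(\nabla_1\eta\,f)=\int\nabla_1\eta(y,\cdot)f(y)\,\mu(dy).
\]
Thus $\beta(\mu)=\mu(\beta)$. A weakly continuous path $\mu$ in $\cP_\rho(\R^d)$ defines
the coefficients
\[
c[\mu]_t=\big(\sigma(\mu_t),\ \beta(\mu_t),\ \mu_t(\nabla_1\beta\,\beta(\mu_t))\big).
\]
The first component is Borel in $t$, because $\cP_\rho(\R^d)$ is separable and
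$t\mapsto W_\rho(\mu_t,\nu)$ is lower semicontinuous for each $\nu$. So $c[\mu]\in\cC$
exactly when the last two components form a controlled path. In view of Lemma
\ref{lem:driver}, Definition 6.1 of \cite{CN} reads as follows.

\begin{definition}\label{def:MV}
A continuous adapted process $x$, with $\mu_t=\cL(x_t)\in\cP_\rho(\R^d)$, \emph{solves}
\eqref{MV} with initial condition $\Xi$ if $c[\mu]\in\cC$ and, almost surely,
$dx_t=\bF^{c[\mu]}_{dt}(x_t)$ and $x_0=\Xi$.
\end{definition}

\begin{theorem}\label{thm:MV}
For every $\Xi\in L^\rho(\Omega,\cF_0;\R^d)$, equation \eqref{MV} has exactly one
solution.
\end{theorem}

The proof needs the dependence of $x^c$ on $c$. We obtain it from Proposition
\ref{prop:main} by the usual device of treating a parameter as a state variable.

\begin{lemma}\label{lem:stability}
Let $c,\bar c\in\cC$ have norm at most $K$, and let $x=x^c$ and $\bar x=x^{\bar c}$ start
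from the same $\Xi$. For $\eta\in C_b^3\otimes H^k$ put
\[
Y_t=E[\eta(x_t,\cdot)],\qquad Y'_t=E[\nabla_1\eta(x_t,\cdot)f_t(x_t)],
\]
and define $\bar Y,\bar Y'$ in the same way from $\bar c$. Then
\begin{align*}
\|x_t-\bar x_t\|_{L^\rho}&\le C_K\,t^\ba\,\|c-\bar c\|,\\
[Y']_\ba+[Y^\sharp]_{2\ba}&\le C_K\|\eta\|,\\
[Y'-\bar Y']_\ba+[Y^\sharp-\bar Y^\sharp]_{2\ba}&\le C_K\|\eta\|\,\|c-\bar c\|,
\end{align*}
where $C_K$ does not depend on $\Xi$.
\end{lemma}

\begin{proof}
By \eqref{dual}, we may replace $\eta$ by a scalar function $\phi$ with
$\|\phi\|_{C_b^3}\le1$. Write $\bar c=c+\epsilon c^*$ with $\|c^*\|=1$ and
$\epsilon=\|c-\bar c\|\le2K$. Fix $\chi\in C_b^\infty(\R)$ with $\chi(\theta)=\theta$ on
$[0,2K]$, and put $c^\theta=c+\chi(\theta)c^*$.

Regard the two components of $\bF^{c^\theta}_{st}(y)$ as vector fields in the variable
$(y,\theta)\in\R^{d+1}$, with last coordinate zero. By \eqref{lift},
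$\bF^{c+\lambda c^*}$ is a polynomial of degree at most two in $\lambda$. We define it for
all $\lambda$ at once by interpolating its values at $\lambda=0,\pm1$. Lemma
\ref{lem:driver}, applied at these three values, shows that we have an $\ba$-driver of
order $1$ on $\R^{d+1}$, with constants depending on $c,\bar c$ only through $K$.

Let $\Phi^N$ be its discrete flow, which leaves $\theta$ fixed. We regard $M_{st}$ and
$f_t$, built from $c^\theta$, as vector fields on $\R^{d+1}$ in the same way, and $\phi$
as a function that does not depend on $\theta$. By Proposition \ref{prop:main} and
\eqref{Xexp},
\begin{equation}\label{extended}
\Phi^N_{st}-\id=M_{st}+f_sZ_{st}+O_1(h^{2\ba})=O_1(h^\ba).
\end{equation}
The path $v_t=f_t\cdot\nabla\phi$ is bounded and $\ba$-H\"older in $C_b^2(\R^{d+1})$.
Expand $\phi$ with a second-order integral remainder, and $v_t$ with a first-order one.
Since $D^2\phi$ and $Dv_t$ are bounded in $C_b^1$, \eqref{extended} and Lemma
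\ref{lem:rules} give
\begin{align*}
U&:=\phi\circ\Phi^N_{st}-\phi-v_sZ_{st}-M_{st}\cdot\nabla\phi=O_1(h^{2\ba}),\\
V&:=v_t\circ\Phi^N_{st}-v_s=O_1(h^\ba).
\end{align*}

Let $x^N,\bar x^N$ be the discrete approximations of $x,\bar x$, and put
\[
z=\Phi^N_{0s}(\Xi,0)=(x^N_s,0),\qquad
\bar z=\Phi^N_{0s}(\Xi,\epsilon)=(\bar x^N_s,\epsilon).
\]
Lemma \ref{lem:rules}(i), applied to $\Phi^N_{0s}-\id$, gives
$\|x^N_s-\bar x^N_s\|_{L^\rho}\le Cs^\ba\epsilon$. The first claim follows by Fatou's
lemma. We also get $E|z-\bar z|\le C\epsilon$. Since $(z,\bar z)$ is independent of
$(U,V)$, the same lemma gives
\begin{align*}
|E\,U(z)|&\le Ch^{2\ba},&|E\,U(z)-E\,U(\bar z)|&\le Ch^{2\ba}\epsilon,\\
|E\,V(z)|&\le Ch^\ba,&|E\,V(z)-E\,V(\bar z)|&\le Ch^\ba\epsilon .
\end{align*}
The term $M_{st}\cdot\nabla\phi$ has mean zero at $z$ and at $\bar z$. Hence, for dyadic
$s,t$, bounded convergence gives $E\,U(z)\to Y^\sharp_{st}$ and $E\,V(z)\to Y'_{st}$ as
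$N\to\infty$, and likewise for $\bar z$ and $\bar Y$. This proves the other two claims at
dyadic times, and by continuity at all times.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:MV}]
For $c=(g,f,f')\in\cC$ let $\mu_t=\cL(x^c_t)$, which is a continuous path in
$\cP_\rho(\R^d)$ by Lemma \ref{lem:frozen}. Define
\[
(\Gamma c)_t=\big(\sigma(\mu_t),Y_t,Y'_t\big),\qquad
Y_t=\mu_t(\beta),\quad Y'_t=\mu_t(\nabla_1\beta\,f_t).
\]
By Lemma \ref{lem:stability}, $\Gamma$ maps $\cC$ to itself. Moreover, $\Gamma c=c$ if and
only if $c=c[\mu]$. So the solutions of \eqref{MV} are exactly the processes $x^c$ with
$\Gamma c=c$, and we must show that $\Gamma$ has exactly one fixed point.

Work first on $[0,\tau]$, with $\tau\le\min(1,T)$. Suppose that $\|c\|,\|\bar c\|\le K$
and $f_0=\bar f_0$. Then $(Y_0,Y'_0)=(\bar Y_0,\bar Y'_0)$. Lemma \ref{lem:stability} and
the Lipschitz property of $\sigma$ give
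\begin{equation}\label{contract}
[Y']_\alpha+[Y^\sharp]_{2\alpha}\le C_K\tau^{\ba-\alpha},\qquad
\|\Gamma c-\Gamma\bar c\|\le C_K\tau^{\ba-\alpha}\|c-\bar c\|,
\end{equation}
with $C_K$ independent of $\tau$ and $\Xi$. Let $\mu_0=\cL(\Xi)$, and let $\mathcal B$ be
the set of $c$ such that
\[
\sup_t|g_t|\le C_\sigma,\qquad f_0=\beta(\mu_0),\qquad
f'_0=\mu_0(\nabla_1\beta\,f_0),\qquad[f']_\alpha+[f^\sharp]_{2\alpha}\le1 .
\]
This set is closed and non-empty, and it is bounded by a number $K$ that does not depend
on $\tau$ or $\Xi$. If $C_K\tau^{\ba-\alpha}\le\frac12$, then $\Gamma$ is a contraction
of $\mathcal B$ into itself, and so has a fixed point.

Since $\tau$ does not depend on the initial condition, we can restart from $x^c_\tau$ and
reach $T$ in finitely many steps. Consecutive fixed points agree at their common endpoint,
where both equal $c[\mu]$. Their concatenation is controlled, because
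$f^\sharp_{st}=f^\sharp_{su}+f^\sharp_{ut}+f'_{su}Z_{ut}$. By the uniqueness in Corollary
\ref{cor:RDE}, the process it drives agrees on each piece with the one already
constructed. So it is a fixed point on $[0,T]$.

Finally, let $c,\bar c$ be any two fixed points, and let $K$ bound the norms of their
restrictions to all subintervals. Both have $f_0=\beta(\mu_0)$. By \eqref{contract} they
agree on $[0,\tau]$, for some $\tau$ depending on $K$, and then
$x^c_\tau=x^{\bar c}_\tau$. Repeating the argument gives $c=\bar c$ on $[0,T]$.
\end{proof}

\section{Non local rough PDEs}\label{sec:FP}

We use the notion of solution of \cite[Definition 7.1]{CN}.

\begin{definition}\label{def:FP}
A path $\mu:[0,T]\to\cP_\rho(\R^d)$ \emph{solves} \eqref{FP} if
\begin{enumerate}[label=(\roman*)]
\item $\big(\mu(\eta),\mu(\nabla_1\eta\,\beta(\mu))\big)$ is an $H^k$-valued controlled
path for every $\eta\in C_b^3\otimes H^k$;
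\item $\mu$ solves the linear equation with coefficients $c[\mu]$.
\end{enumerate}
\end{definition}

Condition (i) for the kernels $\eta(y,x)=\phi(y)v(x)$ shows that $\mu$ is weakly
continuous. For $\eta=\beta^j$ it shows that $c[\mu]\in\cC$. So (ii) makes sense.

\begin{theorem}\label{thm:existence}
Let Assumption \ref{asm} hold, and let $\Xi$ be $\cF_0$-measurable with law
$\mu_0\in\cP_\rho(\R^d)$. If $x$ is the unique solution of \eqref{MV} starting from $\Xi$,
then $\mu_t=\cL(x_t)$ solves \eqref{FP}.
\end{theorem}

\begin{proof}
We have $x=x^c$ with $c=c[\mu]$. Condition (i) follows from Lemma \ref{lem:stability},
and condition (ii) from Proposition \ref{prop:linear}.
\end{proof}

\begin{theorem}\label{thm:uniqueness}
Let Assumption \ref{asm} hold with $k>\frac d2+5$. For each $\mu_0\in\cP_\rho(\R^d)$,
equation \eqref{FP} has only one solution starting from $\mu_0$.
\end{theorem}

\begin{proof}
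Fix a probability space carrying $W$ and an $\cF_0$-measurable $\Xi$ with law $\mu_0$.
Let $\mu$ be a solution and put $c=c[\mu]$. By Proposition \ref{prop:linear},
$\mu_t=\cL(x^c_t)$. Hence $x^c$ solves \eqref{MV}. By Theorem \ref{thm:MV} this determines
$x^c$, and therefore $\mu$.
\end{proof}

\begin{remark}\label{rem:drift}
The introduction of \cite{CN} also displays a drift term $-\Div(b(\mu)\mu)$, which is
left out of the precise statements there. For a kernel $b\in C_b^3\otimes H^k$ it is
covered by the theorems above. Replace $\beta$ by $(b,\beta)$ and $Z_t$ by $(t,Z_t)$. The
additional iterated integrals are Riemann--Stieltjes integrals, and the enlarged rough
path is again weakly geometric.
\end{remark}

\end{document}
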